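\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\sfZ}{{\sf Z}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\down}{{\downarrow}}

\title{Weak compactness and the length of Mahlo iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Mahlo operation can be iterated on a weakly compact cardinal $\kappa$ exactly $\delta^1_1(\kappa)$ times, where $\delta^1_1(\kappa)$ is the supremum of the ranks of wellfounded $\Sigma^1_1$-relations over $V_\kappa$. In $L$ this already holds for every greatly Mahlo cardinal, and any length can be forced from a greatly Mahlo cardinal. Weak compactness over $\ZFC$ is not proof-theoretically reducible to autonomous iterations of the Mahlo operation, and the reduction stated by Arai fails.
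\end{abstract}

\section{Introduction}

A weakly compact cardinal $\kappa$ survives long iterations of the Mahlo operation
\[
M(X)=\{\pi:\pi\mbox{ is inaccessible and }X\cap\pi\mbox{ is stationary in }\pi\}.
\]
With diagonal intersections at limit stages, $M$ can be applied $\kappa^+$ times without reaching a nonstationary set. That is, $\kappa$ is greatly Mahlo \cite{BTW}. The greatly Mahlo cardinals below $\kappa$ are again stationary, so the iteration does not stop there. Under $V=L$ weak compactness is even expressible by $M$ alone: by Jensen \cite{Jensen}, an inaccessible $\kappa$ is weakly compact iff $M$ sends stationary subsets of $\kappa$ to stationary ones.

This raises two questions. How far can the operation be iterated? And does the iteration arrive at weak compactness, at least in proof-theoretic strength?

T.~Arai \cite[Theorem 1.3]{AraiK} states a positive answer to the second question. He defines classes $Mh^\alpha_n[\Theta]$ of cardinals $\leq\K$, for finite $\Theta\subset\K+1$ and $\alpha<\varepsilon_{I+1}$, where $I$ stands for the order type of the ordinals. The axioms to which the weak compactness of $\K$ is to be reduced are $\K\in Mh_n^{\omega_n(I+1)}[\emptyset]$. By \cite[Definition 2.3]{AraiK},
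\begin{equation}\label{eq:arai}
\pi\in Mh^\alpha_n[\Theta]\ \&\ \xi\in\mathcal{H}_{\xi,n}[\Theta\cup\{\pi\}](\pi)\cap\alpha
\ \Rightarrow\ \pi\in M(Mh^\xi_n[\Theta\cup\{\pi\}]),
\end{equation}
where $\mathcal{H}_{\xi,n}[\Theta\cup\{\pi\}](\pi)$ is a Skolem hull including $\Theta\cup\{\pi\}$. These axioms turn out to be contradictory.

\begin{proposition}\label{prp:arai}
If $\pi\in Mh^\alpha_n[\Theta]$, then $\alpha\leq\pi$. In particular $\K\notin Mh_n^{\omega_n(I+1)}[\emptyset]$.
\end{proposition}
\bprf
Let $\pi$ be least such that $\pi\in Mh^\alpha_n[\Theta]$ for some $\Theta$ and some $\alpha>\pi$. Then (\ref{eq:arai}) applies to $\xi=\pi$, and yields a $\rho<\pi$ in $Mh^\pi_n[\Theta\cup\{\pi\}]$. This contradicts the choice of $\pi$.
\eprf

So \cite[Theorem 1.3.1]{AraiK} is false unless weakly compact cardinals are inconsistent. The faulty step is the choice of the injection $f$ in the proof of Lemma 2.6.3 there: $f$ would be regressive on the inaccessibles below $\K$. The same argument applies to the classes $Mh_{N-1,n}(\alpha)[\Theta]$ of the sequel \cite{AraiII}.

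In this paper we answer the first question exactly, and the second one negatively. For $N<\omega$ let $M_N(X)$ be the class of inaccessible $\pi$ in which $X\cap\pi$ is $\Pi^1_N$-indescribable, so that $M_0=M$. For $S,T\subset\kappa$ put
\[
S<T\ :\Leftrightarrow\ T\setminus M_N(S)\mbox{ is not $\Pi^1_N$-indescribable in }\kappa .
\]
This is a wellfounded order on the $\Pi^1_N$-indescribable subsets of $\kappa$, due to Jech \cite{Jech} for $N=0$ and studied by Hellsten \cite{Hellsten} for $N>0$. Its height $o_N(\kappa)$ measures how far $M_N$ can be iterated, independently of any system of notations. An inaccessible $\kappa$ is greatly Mahlo iff $o_0(\kappa)\geq\kappa^+$, cf.\ \cite{Jech}.

Let $\delta^1_{N+1}(\kappa)$ be the supremum of the ranks of the wellfounded relations on $\Pow(V_\kappa)$ that are $\Sigma^1_{N+1}$-definable over $V_\kappa$ from a parameter $A\subset V_\kappa$. It lies strictly between $\kappa^+$ and $(2^\kappa)^+$.

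\begin{theorem}\label{th:main}
Let $\kappa$ be inaccessible and $N<\omega$.
\begin{enumerate}
\item\label{th:main1}
$o_N(\kappa)\leq\delta^1_{N+1}(\kappa)$, with equality if $\kappa$ is $\Pi^1_{N+1}$-indescribable. In particular $o_0(\kappa)=\delta^1_1(\kappa)$ for every weakly compact $\kappa$.
\item\label{th:main2}
If $V=L$, then either $o_N(\kappa)<\kappa^+$ or $o_N(\kappa)=\delta^1_{N+1}(\kappa)$.
\item\label{th:main3}
If $\kappa$ is greatly Mahlo and $\theta$ is any ordinal, then a $<\!\kappa$-closed, $\kappa^+$-c.c.\ poset forces $o_0(\kappa)\geq\theta$.
\end{enumerate}
\end{theorem}

Thus a supercompact cardinal, a weakly compact cardinal and the least greatly Mahlo cardinal of $L$ all satisfy the same equation $o_0(\kappa)=\delta^1_1(\kappa)$, the last one in $L$. Lengths such as $\kappa^{++}$ or $\kappa^{+\omega}$ have only the consistency strength of a greatly Mahlo cardinal.

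One obtains stronger axioms by requiring the iteration to be carried out by a single definition at all smaller cardinals too. For a $\Sigma^1_{N+1}$-formula $E$, a parameter $A$ and inaccessible $\pi$ let
\begin{equation}\label{eq:Mh}
\begin{split}
\pi\in Mh_E(a,A)\ :\Leftrightarrow\ \forall b\subset V_\pi\,[&V_\pi\models E(b,a\cap V_\pi,A\cap V_\pi)\\
&\to\pi\in M_N(Mh_E(b,A))].
\end{split}
\end{equation}
Let $\Aut_N(\sfZ)$ extend $\sfZ+(\K\mbox{ is inaccessible})$ by the following rule, cf.\ Definition \ref{df:aut}. As soon as a $\Sigma^1_{N+1}$-relation has been proved wellfounded over $V_\K$, one may iterate $M_N$ along it, starting from any class already obtained.

\begin{theorem}\label{th:irred}
Let $\sfZ$ be $\ZFC$ or $\ZFC+(V=L)$. Then $\ZFC+(\K$ is $\Pi^1_{N+1}$-indescribable$)$ proves the consistency of $\Aut_N(\sfZ)$. If the latter theory is consistent, the former is therefore not conservative over it even for $\Pi^0_1$-sentences.
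\end{theorem}

What such iterations do reach is the predicative part of weak compactness. Call $\X\subset\Pow(V_\pi)$ a \emph{weakly compact family} if $(V_\pi,\X)$ satisfies first-order comprehension and $\Pi^1_1$-reflection, cf.\ Definition \ref{df:family}.

\begin{theorem}\label{th:pred}
Let $N=0$. For inaccessible $\kappa$ the following are equivalent.
\begin{enumerate}
\item\label{th:pred1}
$\kappa\in Mh_E(a,A)$ for all $a$, whenever $E(\cdot,\cdot,A\cap V_\pi)$ is wellfounded over $V_\pi$ for every inaccessible $\pi\leq\kappa$.
\item\label{th:pred2}
For each $A\subset V_\kappa$ there are stationarily many inaccessible $\pi<\kappa$ such that $A\cap V_\pi$ belongs to a weakly compact family on $V_\pi$.
\end{enumerate}
\end{theorem}

Here is how these results relate to earlier work. Transfinite iterations of $M$ were developed by Gaifman \cite{Gaifman} and by Baumgartner, Taylor and Wagon \cite{BTW}. Rathjen \cite{Rathjen} used them in his ordinal analysis of $\Pi_3$-reflection. For reflecting ordinals, the recursive analogues of our cardinals, Arai \cite{AraiIt,AraiCons} asked how far lower Mahlo operations can be iterated and proved reduction theorems. Proposition \ref{prp:arai} does not affect those theorems. Definition (\ref{eq:Mh}) and the induction in Lemma \ref{lem:iterate} are the cardinal versions of his.

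The closest result to Theorem \ref{th:main}.\ref{th:main1} known to us is a lower bound of Dowd \cite{Dowd}. He iterates $M$ on a weakly compact cardinal along those $\Sigma^1_1$-wellorderings whose definitions also give wellorderings at the smaller inaccessibles, and he asks whether weak compactness can be built up by such chains. These orderings fall short of the true height, cf.\ Proposition \ref{prp:sharp}.\ref{prp:sharp2}.

Witzany \cite{Witzany} realizes every wellfounded poset of size $\leq\kappa^+$ in Jech's order, starting from Mitchell order $\kappa^{++}$. Theorem \ref{th:main}.\ref{th:main3} controls only the height, but for all ordinals and from the optimal hypothesis. The proof of Theorem \ref{th:main}.\ref{th:main2} uses a least-counterexample argument in the manner of Jensen \cite{Jensen}. The theory $\Aut_N(\sfZ)$ is modelled on autonomous progressions \cite{Feferman}. Theorem \ref{th:pred} is a counterpart, for standard models, of Enayat's theorem \cite{Enayat} relating `$Ord$ is weakly compact' to the $n$-Mahlo cardinals.

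Our negative results concern iterations of $M_N$ in the two senses just defined. They do not exclude conservation theorems for axioms of other kinds.

Section \ref{sect:ordinals} contains the basic facts on $o_N$ and the upper bound, and section \ref{sect:iter} the lower bound. Greatly Mahlo cardinals are treated in section \ref{sect:greatly}, and the theory $\Aut_N(\sfZ)$ and weakly compact families in section \ref{sect:theory}. The theorems are concluded in section \ref{sect:proofs}.

\section{Ordinals for Mahlo operations}\label{sect:ordinals}

In this section we bound $o_N(\kappa)$ from above, and show that ranks below $\kappa^+$ reflect.

We work in $\ZFC$. Fix $N$, and write $M$, $o$, $\delta$ for $M_N$, $o_N$, $\delta^1_{N+1}$. The letters $\kappa,\pi$ denote inaccessible cardinals, and $B_\rho:=B\cap V_\rho$. Tuples of classes are coded by single classes so that decoding commutes with restriction to $V_\rho$ for limit $\rho$.

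A \emph{basic set} at $\pi$ is a set $\{\rho<\pi:V_\rho\models\varphi(B_\rho)\}$, where $B\subset V_\pi$ and $\varphi$ is a $\Pi^1_N$-formula with $V_\pi\models\varphi(B)$. Let $F_N(\pi)$ be the filter of supersets of basic sets. It is proper iff $\pi$ is $\Pi^1_N$-indescribable. \emph{Positive}, \emph{null} and \emph{almost all} refer to this filter, so positive means $\Pi^1_N$-indescribable. We use the following standard facts, cf.\ \cite{Levy} and \cite[\S6]{Kanamori}.
\begin{description}
\item[(F1)] $F_N(\pi)$ contains the clubs and is closed under diagonal intersections. $F_0(\pi)$ is the club filter.
\item[(F2)] A $\Sigma^1_{N+1}$-sentence with parameters that holds in $V_\pi$ holds in $V_\rho$ for almost all $\rho<\pi$. (Take a witness as a further parameter.)
\item[(F3)] A single $\Pi^1_{N+1}$-formula expresses `$X$ is positive' in $V_\pi$ for every $\pi$. Inaccessibility is $\Pi^1_1$.
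\end{description}
For $S,T\subset\pi$ we have $S<T$ iff almost all $\rho\in T$ lie in $M(S)$. The set $M(S)\cap\pi$ is first-order definable from $S$ over $V_\pi$. Hence $<$ is $\Sigma^1_{N+1}$ on \emph{all} subsets of $\pi$, uniformly in $\pi$. We include a proof of the following known fact.

\begin{proposition}\label{prp:order}
If $S<T$ and $T$ is positive, then $S$ is positive. The relation $<$ is transitive, and it is wellfounded on the positive sets.
\end{proposition}
\bprf
If $C$ is basic and $\rho\in C$ is inaccessible, then $C\cap\rho$ is basic at $\rho$. Hence
\begin{equation}\label{eq:basic}
\rho\in C\cap M(S)\ \Rightarrow\ S\cap C\cap\rho\neq\emptyset .
\end{equation}
So $S$ is positive if $M(S)$ is, which gives the first assertion.

Let $S<T<U$, and choose a basic $C$ with $T\cap C\subset M(S)$ and $U\cap C\subset M(T)$. For $\rho\in U\cap C$ the set $T\cap\rho$ is positive at $\rho$, and $S\cap\rho<T\cap\rho$ holds at $\rho$. So $\rho\in M(S)$, and thus $S<U$.

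Finally suppose $T_0$ is positive and $T_{i+1}<T_i$ for all $i<\omega$. By (F1) one basic $C$ satisfies $T_i\cap C\subset M(T_{i+1})$ for all $i$. By (\ref{eq:basic}) the ordinals $\min(T_i\cap C)$ exist and decrease, which is absurd.
\eprf

For positive $S\subset\pi$ let $o(S)$ be its rank, and let $o(\pi)=\sup\{o(S)+1:S\mbox{ is positive}\}$. Put $o(\rho)=0$ if $\rho$ is not inaccessible. Other normalizations in the literature agree with this one from $\pi^+$ on. By transitivity, every ordinal below $o(S)$ is the rank of some $S'<S$.

The rank of a wellfounded relation is $\sup_a(|a|+1)$, where $|a|$ is the rank of $a$. One can always add a top element, so no $\Sigma^1_{N+1}$-relation has rank $\delta(\kappa)$.

\begin{lemma}\label{lem:upper}
$o(\kappa)\leq\delta(\kappa)$.
\end{lemma}
\bprf
Fix a positive $T$, and let $S\prec S'$ iff $S<S'$ and either $S'<T$ or $S'=T$. This relation is $\Sigma^1_{N+1}$ in the parameter $T$. By Proposition \ref{prp:order} its field consists of positive sets, it is wellfounded, and $T$ has rank $o(T)$ in it. Hence $o(T)<\delta(\kappa)$.
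\eprf

For $\alpha<\pi^+$ the canonical function is $f_\alpha(\rho)=\otp(x_\rho)$. Here $(x_\rho)_{\rho<\pi}$ is a continuous increasing sequence of sets of size $<\pi$ whose union has order type $\alpha$. Any two choices agree on a club.

\begin{lemma}\label{lem:rank}
If $\alpha<\pi^+$ and $\alpha<o(\pi)$, then $\{\rho<\pi:o(\rho)\geq f_\alpha(\rho)\}$ is positive.
\end{lemma}
\bprf
We may assume $\alpha>0$. Let $o(T)=\alpha$. Choose sets $S_i<T$ $(i<\pi)$, of ranks $\alpha_i$, such that $\{\alpha_i:i<\pi\}=\alpha$ and such that for each $\beta<\alpha_i$ some $S_j<S_i$ has rank $\beta$. By (F1) and (F2), almost all $\rho\in T$ satisfy the following for all $i,j,k<\rho$.
\begin{enumerate}
\item $\rho\in M(S_i)$.
\item If $S_j<S_i$, then $S_j\cap\rho<S_i\cap\rho$ holds at $\rho$.
\item If $\alpha_k<\alpha_i$, then $S_l<S_i$ and $\alpha_l=\alpha_k$ for some $l<\rho$.
\end{enumerate}
For such a $\rho$, induction on $\alpha_i$ shows that $S_i\cap\rho$ has rank at least $\otp\{\alpha_k:k<\rho,\ \alpha_k<\alpha_i\}$ at $\rho$. Hence $o(\rho)\geq\otp\{\alpha_k:k<\rho\}=f_\alpha(\rho)$.
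\eprf

\section{Iterations along wellfounded relations}\label{sect:iter}

In this section we show that the bound $\delta(\kappa)$ is attained at $\Pi^1_{N+1}$-indescribable cardinals. Throughout, $E(b,a,A)$ is a $\Sigma^1_{N+1}$-formula. We say that $(E,A)$ is \emph{wellfounded at $\pi$} if $\{(b,a):V_\pi\models E(b,a,A_\pi)\}$ is a wellfounded relation on $\Pow(V_\pi)$.

\begin{definition}\label{df:Mh}
{\rm For a $\Pi^1_{N+1}$-sentence $\varphi$, let $Mh_{E,\varphi}(a,A)$ be the class of inaccessible $\pi$ such that $V_\pi\models\varphi$ and
\[
\forall b\subset V_\pi\,[V_\pi\models E(b,a_\pi,A_\pi)\to\pi\in M(Mh_{E,\varphi}(b,A))].
\]
We omit $\varphi$ when it is a tautology.}
\end{definition}

This is a recursion on $\pi$, not along $E$, so it makes sense for every $E$. Whether $\pi\in Mh_{E,\varphi}(a,A)$ depends only on $a_\pi$ and $A_\pi$. The set $Mh_{E,\varphi}(b,A)\cap\pi$ is first-order definable over $V_\pi$ from $b$ and $A_\pi$. So by (F3) there is a $\Pi^1_{N+1}$-formula $\mu_{E,\varphi}$, obtained effectively from $E$ and $\varphi$, such that for every $\pi$
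\begin{equation}\label{eq:mu}
\pi\in Mh_{E,\varphi}(a,A)\ \Leftrightarrow\ V_\pi\models\mu_{E,\varphi}(a_\pi,A_\pi).
\end{equation}

\begin{lemma}\label{lem:iterate}
Let $A\subset V_\kappa$, and put $X_a=Mh_{E,\varphi}(a,A)\cap\kappa$ for $a\subset V_\kappa$.
\begin{enumerate}
\item\label{lem:iterate1}
If $V_\kappa\models E(b,a,A)$, then $X_b<X_a$.
\item\label{lem:iterate2}
Suppose $\kappa$ is $\Pi^1_{N+1}$-indescribable, $V_\kappa\models\varphi$, and $(E,A)$ is wellfounded at $\kappa$. Then for every $a\subset V_\kappa$, $\kappa\in Mh_{E,\varphi}(a,A)$ and $X_a$ is positive.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:iterate}.\ref{lem:iterate1}.
By (F2), almost all $\pi\in X_a$ satisfy $V_\pi\models E(b_\pi,a_\pi,A_\pi)$. Such a $\pi$ lies in $M(X_b)$ by definition.

\medskip\noindent
\ref{lem:iterate}.\ref{lem:iterate2}.
By induction on $a$ along $E$. By the induction hypothesis $X_b$ is positive for each predecessor $b$ of $a$. Thus $\kappa\in Mh_{E,\varphi}(a,A)$. Let $\psi(B)$ be a true $\Pi^1_N$-sentence. Reflect the conjunction of $\psi(B)$, $\mu_{E,\varphi}(a,A)$ and inaccessibility. By (\ref{eq:mu}) this gives a $\pi\in X_a$ with $V_\pi\models\psi(B_\pi)$.
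\eprf

\begin{cor}\label{cor:lower}
If $\kappa$ is $\Pi^1_{N+1}$-indescribable, then $o(\kappa)\geq\delta(\kappa)$, and $o(\pi)\geq\pi^+$ for stationarily many $\pi<\kappa$.
\end{cor}
\bprf
For $(E,A)$ wellfounded at $\kappa$, Lemma \ref{lem:iterate} gives $o(X_a)\geq|a|$. This proves the first assertion.

For the second, let $E$ compare wellorderings of subsets of $V_\pi$ by length, with an extra element $t\in V_\omega$ above all of them. This is $\Sigma^1_1$, since being a wellordering is first-order over $V_\pi$. The set $X_t$ is stationary. Each $\pi\in X_t$ has $o(\pi)\geq\pi^+$ by Lemma \ref{lem:iterate}.\ref{lem:iterate1}, applied at $\pi$.
\eprf

Lemma \ref{lem:iterate} assumes nothing about $E$ below $\kappa$. The next proposition shows that this matters.

\begin{proposition}\label{prp:sharp}
\begin{enumerate}
\item\label{prp:sharp1}
$\kappa$ is $\Pi^1_{N+1}$-indescribable iff $\kappa\in Mh_E(a,A)$ for all $a$ and all $(E,A)$ wellfounded at $\kappa$.
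\item\label{prp:sharp2}
Let $\kappa$ be $\Pi^1_{N+1}$-indescribable. The pairs $(E,A)$ that are wellfounded at every $\pi\leq\kappa$ have ranks at $\kappa$ bounded below $\delta(\kappa)$.
\end{enumerate}
\end{proposition}
\bprf
\ref{prp:sharp}.\ref{prp:sharp1}.
One direction is Lemma \ref{lem:iterate}. For the other, let $\psi(A)$ be a $\Pi^1_{N+1}$-sentence true in $V_\kappa$, and let
\[
E(b,a,A):\Leftrightarrow b=\emptyset\land(a\neq\emptyset\lor\lnot\psi(A)).
\]
This is wellfounded at $\kappa$. So $\kappa\in Mh_E(\{\emptyset\},A)$, and $Mh_E(\emptyset,A)$ has an element below $\kappa$. It suffices to see that all elements of $Mh_E(\emptyset,A)$ reflect $\psi(A)$. If $\pi$ were the least one that does not, then $\pi\in M(Mh_E(\emptyset,A))$, and (F2) would give a smaller one.

\medskip\noindent
\ref{prp:sharp}.\ref{prp:sharp2}.
Form the disjoint sum of the relations $(E,A)$ that are wellfounded at every $\pi<\kappa$. This condition on $(E,A)$ is first-order over $V_\kappa$. Using a universal formula, the sum is therefore $\Sigma^1_{N+1}$. An infinite descending sequence would lie in one summand and would reflect to an inaccessible $\pi<\kappa$. So the sum is wellfounded, and its rank is the required bound.
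\eprf

\section{Greatly Mahlo cardinals}\label{sect:greatly}

In this section we assume only that $o(\kappa)\geq\kappa^+$. By Proposition \ref{prp:sharp}.\ref{prp:sharp1} the sets $X_a$ may then be null, and long chains have to be found in another way.

\subsection{In the constructible universe}

Assume $V=L$ and $o(\kappa)\geq\kappa^+$. Fix $(E,A)$ wellfounded at $\kappa$. We attach to suitable $\pi<\kappa$ a level $Q^\pi$ of $L$ in which $E$ is wellfounded. These levels will cohere, and each subset of $V_\kappa$ will be captured by almost all of them. Yet on a positive set they will be so low that their heights are at most $o(\pi)$.

\begin{definition}\label{df:model}
{\rm Let $\pi\leq\kappa$. A \emph{$\pi$-model} is a set $Q=L_\xi$, of height $\hgt(Q)=\xi<\pi^+$, with the following properties.
\begin{enumerate}
\item $V_\pi,A_\pi\in Q$, and $Q\models\ZFC^-+$ `$\Pow(V_\pi)$ exists'.
\item $Q$ is \emph{correct}: each $\Pi^1_N$-sentence over $V_\pi$ with parameters in $Q$ has the same truth value in $Q$ as in $V$.
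\item $Q\models$ `$(E,A_\pi)$ is wellfounded at $\pi$'.
\end{enumerate}
For $B\subset V_\pi$ let
\[
Y(B)=\{\rho<\pi:\rho\mbox{ is inaccessible, and some $\rho$-model }Q\ni B_\rho\mbox{ has }\hgt(Q)\leq o(\rho)\}.
\]
$B$ is \emph{bad at $\pi$} if for some $\Pi^1_N$-formula $\psi$ we have $V_\pi\models\psi(B)$, but $V_\rho\not\models\psi(B_\rho)$ for all $\rho\in Y(B)$. A $\pi$-model is \emph{critical} if it contains a set that is bad at $\pi$. The least critical $\pi$-model, if there is one, is denoted by $Q^\pi$.}
\end{definition}

The set $Y(B)$ is first-order definable over $V_\pi$ from $A_\pi$ and $B$. A $\pi$-model $Q$ contains $V_\pi$ and is correct, so it recognizes which of its elements are bad at $\pi$, and which are critical $\pi$-models. It does so by first-order formulas with parameters $\pi,A_\pi$, and these formulas do not depend on $\pi$ or $Q$.

Given a $\pi$-model $Q$, fix a bijection $e:\pi\to Q$ and put $H_\rho=e''\rho$. For club many $\rho<\pi$ we have
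\[
\pi,A_\pi\in H_\rho\prec Q\quad\mbox{and}\quad H_\rho\cap V_\pi=V_\rho .
\]
For these $\rho$ let $c_\rho:H_\rho\to Q\down\rho$ be the Mostowski collapse. By condensation $Q\down\rho$ is a level of $L$. Moreover $c_\rho(\pi)=\rho$, and $c_\rho(B)=B_\rho$ for $B\in H_\rho\cap\Pow(V_\pi)$. On a club, $\hgt(Q\down\rho)=f_{\hgt(Q)}(\rho)$. For each ordinal $\beta\in Q$ we have $c_\rho(\beta)=f_\beta(\rho)$ on a club.

\begin{lemma}\label{lem:hull}
Let $Q$ be a $\pi$-model. For almost all $\rho<\pi$, if $\rho$ is inaccessible, then:
\begin{enumerate}
\item\label{lem:hull1} $Q\down\rho$ is a $\rho$-model, and it is critical iff $Q$ is critical.
\item\label{lem:hull2} If $Q=Q^\pi$, then $Q\down\rho=Q^\rho$.
\end{enumerate}
\end{lemma}
\bprf
By (F1) and (F2), almost all $\rho$ have the following property. Each $\Pi^1_N$- or $\Sigma^1_N$-sentence with parameters in $H_\rho$ that is true in $V_\pi$ is true in $V_\rho$ of the restricted parameters. If such a sentence holds in $Q\down\rho$, then it holds in $Q$ by elementarity, in $V_\pi$ by correctness, and hence in $V_\rho$. So $Q\down\rho$ is correct. The other clauses of Definition \ref{df:model} pass to $Q\down\rho$ by elementarity, and its height is below $\rho^+$.

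Now both $Q$ and $Q\down\rho$ recognize bad sets and critical models by the same formulas. So elementarity gives \ref{lem:hull}.\ref{lem:hull1}. It also shows that if $Q$ has no critical $\pi$-model as an element, then $Q\down\rho$ has no critical $\rho$-model as an element. This gives \ref{lem:hull}.\ref{lem:hull2}.
\eprf

\begin{lemma}\label{lem:critical}
\begin{enumerate}
\item\label{lem:critical1}
Any finitely many subsets of $V_\kappa$ belong to a $\kappa$-model, and no $\kappa$-model is critical.
\item\label{lem:critical2}
For each $B\subset V_\kappa$ and almost all $\pi<\kappa$, if $Q^\pi$ exists, then $B_\pi\in Q^\pi$.
\item\label{lem:critical3}
$D=\{\pi<\kappa:Q^\pi\mbox{ exists and }\hgt(Q^\pi)\leq o(\pi)\}$ is positive.
\end{enumerate}
\end{lemma}
\bprf
\ref{lem:critical}.\ref{lem:critical1}.
Take an elementary submodel of $L_{\kappa^{++}}$ of size $\kappa$ that includes $V_\kappa\cup\{V_\kappa,A\}$ and contains the given sets. Its transitive collapse is a $\kappa$-model containing them.

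Let $B\subset V_\kappa$, and let $Q\ni B$ be a $\kappa$-model of height $\xi$. Since $\xi<\kappa^+\leq o(\kappa)$, the set $\{\rho:o(\rho)\geq f_\xi(\rho)\}$ is positive by Lemma \ref{lem:rank}. Almost all its elements $\rho$ have $o(\rho)>0$ and so are inaccessible. By Lemma \ref{lem:hull}, for almost all of them $Q\down\rho$ witnesses $\rho\in Y(B)$. Thus $Y(B)$ is positive, and $B$ is not bad at $\kappa$.

\medskip\noindent
\ref{lem:critical}.\ref{lem:critical2}.
Let $Q\ni B$ be a $\kappa$-model. For almost all inaccessible $\pi$, the model $Q\down\pi$ contains $B_\pi$ and contains no set that is bad at $\pi$. Since $Q^\pi$ contains such a set, $Q^\pi\not\subset Q\down\pi$. Both are levels of $L$, so $Q\down\pi\subset Q^\pi$.

\medskip\noindent
\ref{lem:critical}.\ref{lem:critical3}.
Let $\psi(B)$ be a $\Pi^1_N$-sentence true in $V_\kappa$. As $Y(B)$ is positive, there is a least $\pi\in Y(B)$ with $V_\pi\models\psi(B_\pi)$. We have $Y(B_\pi)=Y(B)\cap\pi$, so $B_\pi$ is bad at $\pi$ by minimality. The $\pi$-model witnessing $\pi\in Y(B)$ contains $B_\pi$ and is therefore critical. Its height is at most $o(\pi)$, and hence so is that of $Q^\pi$. Thus $\pi\in D$, and $\pi$ reflects $\psi(B)$.
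\eprf

\begin{lemma}\label{lem:L}
There are positive sets $T_a\subset\kappa$ $(a\subset V_\kappa)$ such that $V_\kappa\models E(b,a,A)$ implies $T_b<T_a$.
\end{lemma}
\bprf
Suppose $Q^\pi$ exists and $x\in\Pow(V_\pi)\cap Q^\pi$. Let $r_\pi(x)=1+\beta$, where $\beta$ is the rank of $x$ for $(E,A_\pi)$ as computed in $Q^\pi$. Then $0<r_\pi(x)<\hgt(Q^\pi)$. Put
\[
T_a=\{\pi<\kappa:Q^\pi\mbox{ exists, }a_\pi\in Q^\pi\mbox{ and }r_\pi(a_\pi)\leq o(\pi)\}.
\]
By Lemma \ref{lem:critical}.\ref{lem:critical2} almost all $\pi\in D$ lie in $T_a$. So $T_a$ is positive.

Write $E$ as $\exists W\,E_0$ with $E_0$ in $\Pi^1_N$, and suppose $V_\kappa\models E_0(b,a,A,W)$. For almost all $\pi\in T_a$ we have
\[
b_\pi,W_\pi\in Q^\pi\quad\mbox{and}\quad V_\pi\models E_0(b_\pi,a_\pi,A_\pi,W_\pi).
\]
Fix such a $\pi$. We show $\pi\in M(T_b)$.

By correctness $E(b_\pi,a_\pi,A_\pi)$ holds in $Q^\pi$. So $\beta:=r_\pi(b_\pi)<r_\pi(a_\pi)\leq o(\pi)$, and $\beta<\pi^+$. By Lemma \ref{lem:rank} the set $U=\{\rho<\pi:o(\rho)\geq f_\beta(\rho)\}$ is positive at $\pi$. Since $\beta>0$, almost all $\rho\in U$ are inaccessible. By Lemma \ref{lem:hull}.\ref{lem:hull2}, for almost all $\rho\in U$ we have $Q^\rho=Q^\pi\down\rho$ and $b_\rho=c_\rho(b_\pi)\in Q^\rho$. For these $\rho$, elementarity gives
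\[
r_\rho(b_\rho)=c_\rho(\beta)=f_\beta(\rho)\leq o(\rho),
\]
that is, $\rho\in T_b$. Hence $T_b\cap\pi$ is positive at $\pi$.
\eprf

\subsection{In generic extensions}

In this subsection $N=0$, and we no longer assume $V=L$. Let $o(\kappa)\geq\kappa^+$ and let $\theta$ be an ordinal.

\begin{definition}
{\rm A condition in $\mathbb{P}$ is a triple $p=(\gamma^p,s^p,(t^p_\xi)_{\xi\in s^p})$, where $\gamma^p<\kappa$, $s^p\subset\theta$, $|s^p|<\kappa$ and $t^p_\xi\subset\gamma^p$. We put $q\leq p$ iff
\begin{enumerate}
\item $\gamma^q\geq\gamma^p$, $s^q\supset s^p$, and $t^q_\xi\cap\gamma^p=t^p_\xi$ for $\xi\in s^p$, and
\item $t^q_\xi\setminus\gamma^p\subset M(t^q_\zeta)$ whenever $\zeta<\xi$ are in $s^p$.
\end{enumerate}}
\end{definition}

The relation $\leq$ is transitive, since $\pi\in M(t)$ depends only on $t\cap\pi$. A decreasing sequence of length $<\kappa$ has its coordinatewise union as a lower bound.

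Among $\kappa^+$ conditions, the $\Delta$-system lemma gives two with the same $\gamma$ that agree on the intersection of their supports $s$. Their union extends both. Thus $\mathbb{P}$ is $<\!\kappa$-closed and $\kappa^+$-c.c. It preserves cofinalities, $V_\kappa$, and the operation $M$ below $\kappa$.

Any condition can be extended by raising $\gamma^p$, or by adding an index to $s^p$. For a generic $G$ put $T_\xi=\bigcup\{t^p_\xi:p\in G,\ \xi\in s^p\}$. If $\zeta<\xi<\theta$, then $T_\xi\setminus M(T_\zeta)$ is bounded. So $T_\zeta<T_\xi$ in $V[G]$.

\begin{lemma}\label{lem:force}
Each $T_\eta$ $(\eta<\theta)$ is stationary in $V[G]$.
\end{lemma}
\bprf
Let $p_0$ force that $\dot C$ is club in $\kappa$, where $\eta\in s^{p_0}$. In $V$ we build a decreasing sequence of conditions $p_i=(\gamma_i,s_i,(t^i_\xi)_\xi)$ for $i<\kappa$, taking unions at limits.

Given $p_i$, first define $p_i'\leq p_i$. If $i$ is inaccessible and $\gamma_i=i$, then $p_i'$ has height $i+1$ and support $s_i$. It adds $i$ to $t^i_\xi$ for exactly those $\xi\in s_i$ such that $i\in M(t^i_\zeta)$ for all $\zeta\in s_i\cap\xi$. Otherwise $p_i'=p_i$. Then choose $p_{i+1}\leq p_i'$ forcing that $\dot C$ meets the interval $[\gamma_i,\gamma_{i+1})$.

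Put $s_\kappa=\bigcup_i s_i$ and $t_\xi=\bigcup_i t^i_\xi$. Let $C$ be the club of limit ordinals $\rho<\kappa$ such that $\gamma_i,|s_i|<\rho$ for all $i<\rho$. For $\rho\in C$ we have $\gamma_\rho=\rho$, and $p_\rho$ forces $\rho\in\dot C$. If $\pi\in C$ is inaccessible, then $C\cap\pi$ is club in $\pi$. We claim that
\begin{equation}\label{eq:fill}
\rho\in C\ \&\ \xi\in s_\rho\ \&\ o(\rho)\geq1+\otp(s_\rho\cap\xi)\ \Rightarrow\ \rho\in t_\xi .
\end{equation}

The proof is by induction on $\rho$. The hypothesis makes $\rho$ inaccessible. Let $\zeta\in s_\rho\cap\xi$ and $\alpha=1+\otp(s_\rho\cap\zeta)$. Then $\alpha<o(\rho)$ and $\alpha<\rho^+$. On a club of $\sigma<\rho$ we have $f_\alpha(\sigma)=1+\otp(s_\sigma\cap\zeta)$. By Lemma \ref{lem:rank}, stationarily many $\sigma<\rho$ satisfy the hypothesis of (\ref{eq:fill}) for $\zeta$, and so they lie in $t_\zeta$. Thus $\rho\in M(t_\zeta)$ for every $\zeta\in s_\rho\cap\xi$. Hence $p'_\rho$ adds $\rho$ to $t_\xi$, which proves (\ref{eq:fill}).

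Now $1+\otp(s_\kappa\cap\eta)<\kappa^+\leq o(\kappa)$. Lemma \ref{lem:rank} at $\kappa$ gives a $\rho\in C$ with $o(\rho)\geq1+\otp(s_\rho\cap\eta)$. By (\ref{eq:fill}), $p_{\rho+1}$ forces $\rho\in\dot C\cap T_\eta$.
\eprf

\section{A theory for iterated Mahlo operations}\label{sect:theory}

In this section we define the theory $\Aut_N(\sfZ)$ and find a model of it below any $\Pi^1_{N+1}$-indescribable cardinal. We then turn to weakly compact families.

Let $\mathrm{Wf}(E)$ be the $\Pi^1_{N+1}$-sentence saying that for no $A$ is there a sequence $(a_i)_{i<\omega}$ with $E(a_{i+1},a_i,A)$ for all $i$.

\begin{definition}\label{df:aut}
{\rm Let $\sfZ$ be $\ZFC$ or $\ZFC+(V=L)$. $\mathcal{A}$ is the least set of $\Pi^1_{N+1}$-sentences closed under the following rules.
\begin{description}
\item[(A1)] Let $\varphi_1,\dots,\varphi_k\in\mathcal{A}$ $(k\geq0)$, and let $\psi$ be a $\Pi^1_{N+1}$-sentence. If $\sfZ$ proves that $V_\pi\models\bigwedge_i\varphi_i\to\psi$ for every inaccessible $\pi$, then $\psi\in\mathcal{A}$.
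\item[(A2)] If $\varphi\in\mathcal{A}$ and $\mathrm{Wf}(E)\in\mathcal{A}$, then $\forall A\,\forall a\,\mu_{E,\varphi}(a,A)\in\mathcal{A}$.
\end{description}
$\Aut_N(\sfZ)$ is the recursively enumerable theory
\[
\sfZ+(\K\mbox{ is inaccessible})+\{V_\K\models\varphi:\varphi\in\mathcal{A}\}.
\]}
\end{definition}

For example, the relation in Corollary \ref{cor:lower} is provably wellfounded. So $\Aut_0(\ZFC)$ proves that $\K$ is greatly Mahlo, that it is a stationary limit of greatly Mahlo cardinals, and so on. Ordinal terms built over codes of wellorderings give iterations of lengths such as $\varepsilon_{\K^++1}$.

The parameter $A$ in (A2) is arbitrary. Hence the rule also covers iterations along any wellordering of size $\K$, however complicated the Skolem hulls used to define it.

\begin{lemma}\label{lem:aut}
$\sfZ$ proves the following. If $\kappa$ is $\Pi^1_{N+1}$-indescribable, then $V_\kappa$ is a model of $\Aut_N(\sfZ)$ for a suitable interpretation $\pi<\kappa$ of $\K$.
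\end{lemma}
\bprf
Argue in $\sfZ$. We have $V_\kappa\models\sfZ$, and $V_\kappa$ is correct about second-order truth in $V_\pi$ for $\pi<\kappa$. The filter $F_{N+1}(\kappa)$ is proper and countably complete. It extends $F_N(\kappa)$ and contains the set of inaccessibles.

By induction on derivations we show that $V_\kappa\models\varphi$ for all $\varphi\in\mathcal{A}$. The case (A2) is Lemma \ref{lem:iterate}.\ref{lem:iterate2}. In the case (A1) suppose $V_\kappa\models\bigwedge_i\varphi_i\land\lnot\psi$. The sentence $\lnot\psi$ is $\Sigma^1_{N+1}$. By (F2) and indescribability, some inaccessible $\pi<\kappa$ satisfies the same conjunction. Then a theorem of $\sfZ$ fails in $V_\kappa$, a contradiction.

Since $\mathcal{A}$ is countable, some inaccessible $\pi<\kappa$ satisfies all of $\mathcal{A}$.
\eprf

\subsection{Weakly compact families}

In this subsection $N=0$.

\begin{definition}\label{df:family}
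{\rm A set $\X\subset\Pow(V_\pi)$ is a \emph{weakly compact family} on $V_\pi$ if the following hold.
\begin{enumerate}
\item $\X$ contains every subset of $V_\pi$ that is first-order definable over $V_\pi$ from parameters in $V_\pi\cup\X$.
\item Let $P\in\X$ and let $\varphi$ be first-order. If $V_\pi\models\varphi(P,Z)$ for all $Z\in\X$, then $V_\rho\models\forall Z\,\varphi(P_\rho,Z)$ for some inaccessible $\rho<\pi$.
\end{enumerate}}
\end{definition}

Thus $\pi$ is weakly compact iff $\Pow(V_\pi)$ itself is such a family.

\begin{lemma}\label{lem:pred21}
Condition \ref{th:pred}.\ref{th:pred2} implies condition \ref{th:pred}.\ref{th:pred1}.
\end{lemma}
\bprf
Let $(E,A)$ be wellfounded at every $\pi\leq\kappa$, where $E\equiv\exists W\,E_0$ with $E_0$ first-order. We may take $\mu_E(a,A)$ to be
\[
\forall b,W,C\,[E_0(b,a,A,W)\land C\mbox{ is club}\to C\cap Mh_E(b,A)\neq\emptyset].
\]
Suppose it fails in $V_\kappa$, and let $P$ code $a$, $A$ and a counterexample. Choose $\pi<\kappa$ with $(V_\pi,P_\pi)\prec(V_\kappa,P)$, together with a weakly compact family $\X\ni P_\pi$.

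Call $a'\in\X$ \emph{good} if $(V_\pi,\X)\models\mu_E(a',A_\pi)$. Then $a_\pi$ is not good. As $(E,A)$ is wellfounded at $\pi$, there is an $E$-minimal $a'\in\X$ that is not good. Let $b',W',C'\in\X$ witness this. Then $b'$ precedes $a'$, so $b'$ is good. Reflect the conjunction of $\mu_E(b',A_\pi)$ and `$C'$ is unbounded'. By (\ref{eq:mu}) we obtain a point of $C'\cap Mh_E(b',A)$, a contradiction.
\eprf

\begin{lemma}\label{lem:pred12}
Condition \ref{th:pred}.\ref{th:pred1} implies condition \ref{th:pred}.\ref{th:pred2}.
\end{lemma}
\bprf
Applying \ref{th:pred}.\ref{th:pred1} to the relation $b=\emptyset\land a\neq\emptyset$, we see that $\kappa$ is Mahlo. Suppose $D\subset\kappa$ is club, and for no inaccessible $\pi\in D$ does $A_\pi$ belong to a weakly compact family. Let $B$ code $(A,D)$.

Enumerate recursively all pairs $(\chi_i(y,x),\varphi_i(P,Z))$ of first-order formulas, where $\chi_i$ may mention only the predicates $B^0,\dots,B^i$. An \emph{attempt at $\pi\leq\kappa$} is a finite sequence $s=(B^0,\dots,B^k)$ of subsets of $V_\pi$ such that $B^0=B_\pi$, $D\cap\pi$ is unbounded in $\pi$, and the following holds for all $i<k$ and $x\in V_\pi$. Putting $P=\{y:V_\pi\models\chi_i(y,x)\}$ and $Z=\{y:(x,y)\in B^{i+1}\}$,
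\begin{equation}\label{eq:task}
V_\pi\models\lnot\varphi_i(P,Z),\ \mbox{ or }\ V_\rho\models\forall Z'\,\varphi_i(P_\rho,Z')\mbox{ for some inaccessible }\rho<\pi .
\end{equation}
For each $i$ this is a first-order statement over $V_\pi$.

\medskip\noindent
{\bf Claim 1}. Let $s=(B^0,\dots,B^k)$ be an attempt at $\pi$, and let $\rho<\pi$ be inaccessible with $(V_\rho,s_\rho)\prec(V_\pi,s)$. Then $s_\rho$ is an attempt at $\rho$, and it has a one-step extension at $\rho$.

The first assertion holds by elementarity. Let $x\in V_\rho$, and let $P$ be defined from $x$ by $\chi_k$ over $V_\pi$. The same formula defines $P_\rho$ over $V_\rho$. If $V_\rho\models\forall Z\,\varphi_k(P_\rho,Z)$, then the second alternative of (\ref{eq:task}) holds at $\pi$, and so at $\rho$ by elementarity. Otherwise choose a counterexample $Z\subset V_\rho$. Let the chosen sets be the sections of $B^{k+1}$. This proves Claim 1.

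\medskip\noindent
{\bf Claim 2}. At no $\pi\leq\kappa$ is there an infinite chain of attempts.

Suppose $(B^i)_{i<\omega}$ is such a chain at $\pi<\kappa$. Then $\pi\in D$. By (\ref{eq:task}) the sets definable from the $B^i$ form a weakly compact family containing $A_\pi$, contrary to our assumption. A chain at $\kappa$ would restrict to a chain at some $\pi<\kappa$, since $\kappa$ is Mahlo. This proves Claim 2.

\medskip
Now let $E$, with parameter $B$, put $(s,0)$ below $(s,1)$ for each attempt $s$, and $(s',1)$ below $(s,0)$ whenever the attempt $s'$ extends $s$ by one step. This is $\Sigma^1_1$, because first-order satisfaction is $\Delta^1_1$. By Claim 2 it is wellfounded at every $\pi\leq\kappa$. Hence $\kappa\in Mh_E((s,1),B)$ for the attempt $s=(B)$.

Let $\pi$ be least such that $\pi\in Mh_E((s,1),B)$ for some attempt $s$ at $\pi$. Then $Mh_E((s,0),B)$ is stationary in $\pi$, so it contains a $\rho$ as in Claim 1. Let $s'$ be a one-step extension of $s_\rho$ at $\rho$. Then $Mh_E((s',1),B)$ is stationary in $\rho$. By Claim 1 it contains a $\sigma<\rho$ such that $s'_\sigma$ is an attempt at $\sigma$. This contradicts the choice of $\pi$.
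\eprf

\section{Proofs of Theorems \ref{th:main}, \ref{th:irred} and \ref{th:pred}}\label{sect:proofs}

Theorem \ref{th:main}.\ref{th:main1} follows from Lemma \ref{lem:upper} and Corollary \ref{cor:lower}.

For Theorem \ref{th:main}.\ref{th:main2} assume $V=L$ and $o_N(\kappa)\geq\kappa^+$. For every $(E,A)$ wellfounded at $\kappa$, the sets of Lemma \ref{lem:L} satisfy $o(T_a)\geq|a|$. So $o_N(\kappa)\geq\delta^1_{N+1}(\kappa)$, and Lemma \ref{lem:upper} gives equality. By Corollary \ref{cor:lower}, the least $\kappa$ with $o_N(\kappa)\geq\kappa^+$ is not $\Pi^1_{N+1}$-indescribable. Hence even the greatest possible length does not imply $\Pi^1_{N+1}$-indescribability.

For Theorem \ref{th:main}.\ref{th:main3}, Lemma \ref{lem:force} shows that $(T_\xi)_{\xi<\theta}$ is an increasing chain of stationary sets in $V[G]$. So $o_0(\kappa)\geq\theta$ there.

For Theorem \ref{th:irred} with $\sfZ=\ZFC$, apply Lemma \ref{lem:aut}. With $\sfZ=\ZFC+(V=L)$, apply it in $L$, where $\K$ remains $\Pi^1_{N+1}$-indescribable, cf.\ \cite[\S6]{Kanamori}. In both cases the consistency of $\Aut_N(\sfZ)$ is provable from indescribability. By G\"odel's second incompleteness theorem this $\Pi^0_1$-sentence is not provable in $\Aut_N(\sfZ)$, if that theory is consistent.

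Theorem \ref{th:pred} consists of Lemmas \ref{lem:pred21} and \ref{lem:pred12}.

\medskip
Finally we record the proof-theoretic form of Theorem \ref{th:main}.\ref{th:main3}. In it $\K^{++}$ may be replaced by any definable ordinal $\geq\K^+$ whose value is unchanged by cofinality-preserving forcing.

\begin{cor}
The theory $\ZFC+(o_0(\K)\geq\K^{++})$ is conservative over $\ZFC+(\K$ is greatly Mahlo$)$ for $\Pi^1_2$-sentences over $V_\K$. In particular the two theories are equiconsistent.
\end{cor}
\bprf
Suppose $\K$ is greatly Mahlo and $V_\K\models\forall Z\,\varphi(B,Z)$, where $\varphi$ is first-order. Force with $\mathbb{P}$ for $\theta=\K^{++}$. Suppose some condition forced the existence of a counterexample $Z$. Along a decreasing $\K$-sequence of conditions we could then decide all values of $Z$ and of Skolem functions for $\lnot\varphi(B,Z)$. This would give a counterexample in $V$. So every $\Sigma^1_2$-sentence true over $V_\K$ remains true in an extension satisfying $o_0(\K)\geq\K^{++}$, and the assertion follows.
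\eprf

\end{document}
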